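\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\renewcommand{\Im}{\operatorname{Im}\nolimits}
\newcommand{\Ann}{\operatorname{Ann}\nolimits}
\newcommand{\Maxspec}{\operatorname{MaxSpec}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\V}{\operatorname{V}\nolimits}
\newcommand{\Tr}{\operatorname{Tr}\nolimits}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fg}{\mathbf{Fg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{assumption}{Assumption}
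\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Twisted periodicity and the ascending chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Bergh's theorem that, under a finite
generation hypothesis, a module over an Artin algebra has a one
dimensional twisted support variety exactly when it is eventually
periodic up to a twist. Periodicity is deduced from boundedness by the
ascending chain condition and a count of lengths. This step needs
neither a regular element nor commutativity of the cohomology operators.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we simplify the proof of the main result of
\cite{Bergh2}, contained in Propositions 4.5--4.7 there. Under a finite
generation hypothesis on a module over an Artin algebra, this result
says that the dimension of the twisted support variety is the complexity
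of the module. Moreover, the variety is trivial exactly when the
projective dimension is finite, and one dimensional exactly when the
module is eventually periodic up to a twist. Over a Frobenius algebra
this detects $D\Tr$-periodicity.

The first two assertions are translations of the Hilbert--Serre
dimension theorem, and we treat them in the usual way. The substance
lies in showing that a bounded resolution is eventually periodic. The
proof in \cite{Bergh2}, like the untwisted one in \cite{Bergh1}, follows
the method of Eisenbud \cite{Eisenbud}. One first finds a cohomology
operator which acts injectively in high degrees
\cite[Proposition 2.1]{Bergh1}, a matter of graded associated primes and
homogeneous prime avoidance. One then shows that the corresponding chain
map is surjective in suitable high degrees, and that the resulting tower
of syzygies stabilizes.

We dispense with the operator, and so with all three steps. Instead we
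show directly that the twisted syzygies lie in finitely many isomorphism
classes, so that two of them must be isomorphic. The proof, given in
Section \ref{syz}, quotes no results. It uses the ascending chain
condition, additivity of length, and the fact that a Yoneda product is a
composition of maps. In particular it applies to noncommutative rings of
operators, such as the full twisted Hochschild cohomology ring. Unlike
the earlier method, it does not exhibit the period as the degree of a
particular operator.

Several of the ideas have a history. Obtaining periodicity by counting
isomorphism classes goes back to Alperin \cite{Alperin}. Our length
count is the basic step in the proof of the Harada--Sai lemma
\cite{Harada}, and the way it is used is modelled on the proof of the
first Brauer--Thrall conjecture (see \cite[Chapter VI]{Auslander}).
Related finiteness criteria, in terms of chain conditions over
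endomorphism rings, appear in \cite{Huisgen}. The closest work on
periodicity is that of Schulz \cite{Schulz1, Schulz2}, who studied
bounded modules through finiteness conditions on their extension
algebras, and obtained periodicity over quasi-Frobenius rings in this
way. See also \cite[Proposition 4.1]{Green}, where the Harada--Sai lemma
is applied to the powers of a nonnilpotent extension over a
selfinjective algebra. That argument needs the syzygies to be
indecomposable, which cannot be arranged over an arbitrary Artin
algebra.

\section{Preliminaries}\label{pre}

We work in the setting of \cite{Bergh2}. Thus $\La$ is an indecomposable
Artin algebra over a commutative Artin ring $k$, and is projective as a
$k$-module. All $\La$-modules are finitely generated left modules,
$\ell$ denotes length over $k$, and $S = \La / \rad \La$. We fix a
$k$-algebra automorphism $\psi$ of $\La$, an integer $t \geq 1$, and a
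nonzero module $M$ whose minimal projective resolution is
$$\cdots \to P_2 \to P_1 \to P_0 \to M \to 0.$$

For a $k$-algebra automorphism $\phi$ and a module $X$, let
${}_{\phi}X$ be $X$ with the action $\lambda \cdot x = \phi(\lambda)x$.
Twisting is an exact autoequivalence, so it commutes with taking
syzygies, and it preserves $\ell$. We call $M$ \emph{eventually
$\phi$-periodic} if some nonzero syzygy $Y = \Omega^a(M)$, with
$a \geq 0$, satisfies $Y \simeq \Omega^p({}_{\phi}Y)$ for some
$p \geq 1$. The condition $Y \neq 0$, which excludes modules of finite
projective dimension, is implicit in \cite{Bergh2}.

For $n \geq 0$ put
$$M_n = \Omega^{tn}({}_{\psi^n}M), \qquad
A_n = \Ext_{\La}^{tn}({}_{\psi^n}M, M), \qquad
E_n = \Ext_{\La}^{tn}({}_{\psi^n}M, S).$$
Then $A = \bigoplus_n A_n$ is a graded $k$-algebra and
$E = \bigoplus_n E_n$ is a graded right $A$-module. In both cases the
product of an element $\zeta$ of degree $n$ with $\mu \in A_d$ is the
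Yoneda product $\zeta \circ {}_{\psi^n}\mu$. All we need to know about
this action is its usual description in terms of syzygies.

\begin{lemma}\label{action}
We may identify $E_n$ with $\Hom_{\La}(M_n,S)$. Given $\mu \in A_d$ and
$n \geq 0$, there is then a map $g \colon M_{n+d} \to M_n$ such that
$f \cdot \mu = f \circ g$ for all $f \in E_n$.
\end{lemma}

\begin{proof}
The differentials of a minimal resolution have their images in the
radical, and maps to $S$ vanish on the radical. Hence
$E_n = \Hom_{\La}({}_{\psi^n}P_{tn},S) = \Hom_{\La}(M_n,S)$. Represent
${}_{\psi^n}\mu$ by a map
$\Omega^{td}({}_{\psi^{n+d}}M) \to {}_{\psi^n}M$ and lift it to the
minimal resolutions. The Yoneda product is composition with the induced
map $g$ of $(tn)$th syzygies (any conventional sign can be absorbed in
$g$).
\end{proof}

\section{Bounded twisted syzygies}\label{syz}

The following result contains the whole passage from boundedness to
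periodicity.

\begin{proposition}\label{finite}
If $E$ is a Noetherian $A$-module and the lengths $\ell(M_n)$ are
bounded, then the modules $M_n$ lie in finitely many isomorphism
classes.
\end{proposition}

\begin{proof}
Suppose not, and decompose each $M_n$ into indecomposables. Both the
number of summands and their lengths are bounded. Hence there are
pairwise nonisomorphic indecomposable modules $X_1, X_2, \dots$, all of
the same length $b$, with $X_i$ a summand of some $M_{n_i}$. Extending
maps by zero, we regard $\Hom_{\La}(X_i,S)$ as a subset of $E_{n_i}$.

Call an index $i$ \emph{bad} if there is a nonzero map
$f_i \colon X_i \to S$ whose composite with every map $X_j \to X_i$,
$j > i$, is zero. Choose such an $f_i$ for each bad $i$. By Lemma
\ref{action}, every element of degree $n_j$ in
$\sum_{i<j,\ i \text{ bad}} f_i A$ vanishes on $X_j$. So if $j$ is bad,
this submodule does not contain $f_j$. Since $E$ is Noetherian, only
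finitely many indices are bad, and after deleting an initial part of the
sequence we may assume that none is.

By an \emph{$m$-chain} we mean a composite
$X_{i_m} \to \cdots \to X_{i_1} \to X_{i_0}$ with
$i_m > \cdots > i_0$. Let $r_m$ be the greatest length of the image of
an $m$-chain. As no index is bad, a nonzero map $X_1 \to S$ can be
composed with one such arrow after another without becoming zero, so
$r_m > 0$ for all $m$. As no $1$-chain is an isomorphism, we have
$$b > r_1 \geq r_2 \geq \cdots > 0.$$
Choose $m$ with $r_m = r_{2m}$, and call this number $r$. There are
$m$-chains $u \colon X \to Y$ and $v \colon Y \to Z$ with
$\ell(\Im vu) = r$, and this forces $\ell(\Im u) = \ell(\Im v) = r$.
Thus $v$ is injective on $\Im u$, and $\ell(\Ker v) = b-r$. Consequently
$$Y = \Im u \oplus \Ker v.$$
Since $0 < r < b$, this contradicts the indecomposability of $Y$.
\end{proof}

\section{Twisted support varieties}\label{var}

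We now translate this into the language of varieties. The twisted
Hochschild cohomology ring
$\bigoplus_{n} \Ext_{\La^{\mathrm{e}}}^{tn}({}_{\psi^n}\La_1, \La)$ maps
to $A$ by the graded algebra homomorphism $- \otimes_{\La} M$, and acts
on $E$ through this map.

\begin{assumption}[$\Fg(M,H,\psi,t)$]
The ring $H$ is a commutative Noetherian graded subalgebra of the
twisted Hochschild cohomology ring, its degree zero part is the center
of $\La$, and $E$ is finitely generated over $H$.
\end{assumption}

In \cite{Bergh2} the ring $H$ is also required to be strongly
commutative, a condition we shall not use. The \emph{twisted support
variety} of $M$ is
$$\V_H^{\psi}(M) = \{ \m \in \Maxspec H \mid \Ann_H E \subseteq \m \}.$$
Since $H$ is a finitely generated algebra over an Artin ring, the
dimension of this set is the Krull dimension of $H / \Ann_H E$. The
center of $\La$ is local, so $H$ has a unique graded maximal ideal
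$\m_H$. This ideal belongs to the variety because $E \neq 0$, and the
variety is \emph{trivial} if it has no other point.

For a graded $k$-module $N = \bigoplus_n N_n$, let $\gamma(N)$ be the
infimum of the integers $c \geq 0$ such that $\ell(N_n) = O(n^{c-1})$.
The \emph{$t$-complexity} of $M$ is
$\cx^t M = \gamma(\bigoplus_n P_{tn})$. We use the Hilbert--Serre
dimension theorem in the following form: \emph{if $R$ is a commutative
Noetherian nonnegatively graded $k$-algebra, with $R_0$ local and of
finite $k$-length, then $\gamma(N) = \dim R / \Ann_R N$ for every
nonzero finitely generated graded $R$-module $N$.} When $R$ is generated
in degree one, this is \cite[Theorem 4.1.3]{Bruns}. In general $R$ is
finite over a subalgebra generated over $R_0$ in a single degree $d$,
and one applies that case to the modules $\bigoplus_n N_{dn+c}$ for
$0 \leq c < d$.

\begin{proposition}\label{dimension}
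Assume $\Fg(M,H,\psi,t)$. Then $\dim \V_H^{\psi}(M) = \cx^t M$, and the
variety is trivial exactly when the projective dimension of $M$ is
finite.
\end{proposition}

\begin{proof}
The functions $\ell(P)$ and $\ell(\Hom_{\La}(P,S))$ are additive, and
positive on each of the finitely many indecomposable projective modules.
On projective modules each is therefore bounded by a constant multiple
of the other. Taking $P = {}_{\psi^n}P_{tn}$ gives
$\cx^t M = \gamma(E)$, which equals $\dim \V_H^{\psi}(M)$ by the
dimension theorem.

If the variety is trivial, then $\cx^t M = 0$, so $P_{tn} = 0$ for large
$n$. Conversely, if the projective dimension is finite, then $E_n = 0$
for large $n$. Every homogeneous element of $H$ of positive degree then
has a power in $\Ann_H E$, so $\m_H$ is the only maximal ideal
containing $\Ann_H E$.
\end{proof}

Combining the two propositions gives the periodicity theorem.

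\begin{theorem}\label{periodic}
Assume $\Fg(M,H,\psi,t)$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\dim \V_H^{\psi}(M) = 1$;
\item[(ii)] $0 \neq \Omega^{tj}(M) \simeq \Omega^{t(j+w)}({}_{\psi^w}M)$
for some $j \geq 0$ and $w \geq 1$;
\item[(iii)] $M$ is eventually $\psi^i$-periodic for some $i \geq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{dimension}, condition (i) says that the modules
$P_{tn}$ are nonzero and of bounded length. If this holds, then the same
is true of the $M_n$. The module $E$ is Noetherian over $H$, and hence
over $A$, since every $A$-submodule is an $H$-submodule. Proposition
\ref{finite} now gives $M_j \simeq M_{j+w}$ for some $j \geq 0$ and
$w \geq 1$, and twisting by $\psi^{-j}$ yields (ii).

Clearly (ii) implies (iii). If (iii) holds, then the sequence
$\ell(P_n)$ is eventually periodic and not eventually zero, so
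$\cx^t M = 1$ and (i) follows.
\end{proof}

Suppose now that $k$ is a field and $\La$ is Frobenius. Let $\nu$ be a
Nakayama automorphism, so that $D(\La) \simeq {}_{\nu}\La_1$ as
bimodules. The translate $\tau = D\Tr$ permutes the isomorphism classes
of modules without nonzero projective summands, and for such a module
$X$ we have
$\tau X \simeq \Omega^2(D(\La) \otimes_{\La} X) \simeq
\Omega^2({}_{\nu}X)$; see
\cite[Section IV.1 and Proposition IV.3.7]{Auslander}.

\begin{corollary}\label{DTr}
Let $\La$ be Frobenius, let $M$ have no nonzero projective summand, and
assume $\Fg(M,H,\nu^n,2n)$ for some $n \geq 1$. Then the twisted variety
of $M$ is one dimensional exactly when $M \simeq \tau^p M$ for some
$p \geq 1$.
\end{corollary}

\begin{proof}
Here $M_j \simeq \tau^{nj}M \neq 0$ for all $j$. Condition (ii) of
Theorem \ref{periodic} therefore says that
$\tau^{nj}M \simeq \tau^{n(j+w)}M$ for some $j \geq 0$ and $w \geq 1$,
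that is, $M \simeq \tau^{nw}M$ for some $w \geq 1$. This is equivalent
to $\tau$-periodicity.
\end{proof}

\begin{remark}
The chain condition in Proposition \ref{finite} holds whenever
$M_w \simeq M$ for some $w \geq 1$. Indeed, such an isomorphism
represents an element $\mu \in A_w$ for which the maps $g$ constructed
in Lemma \ref{action} are isomorphisms. Then $E_n \cdot \mu = E_{n+w}$
for all $n$, so $E$ is finitely generated over $k[\mu]$, and hence
Noetherian over $A$. In particular, take $\La$ Frobenius, $\psi = \nu$
and $t = 2$. A module $M$ without nonzero projective summands is then
$\tau$-periodic if and only if the lengths $\ell(\tau^n M)$, $n \geq 0$,
are bounded and $E$ is Noetherian over $A$.
\end{remark}

We close by comparing the hypotheses on the algebra which motivated
\cite{Bergh2}.

\begin{example}
Let $\La = k \langle x,y \rangle / (x^2, xy+qyx, y^2)$, where $k$ is an
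algebraically closed field of odd characteristic and $q \in k$ is
nonzero and not a root of unity. The syzygies $\La(x+q^n y)$ of
$\La(x+y)$ are two dimensional and pairwise nonisomorphic (see
\cite{Liu}). Taking $\psi = 1$ and $t = 1$, we see that the chain
condition cannot be omitted from Proposition \ref{finite}.

Now take $\psi = \nu$ and $t = 2$. The modules $\La x$ and $\La y$ are
$\tau$-periodic, and it is shown in \cite[Section 4]{Bergh2} that they
fail the finite generation hypothesis for the ring
$H = \HH^{4*}({}_{\nu^{2*}}\La_1, \La)$ used there. By the remark, they
do satisfy the hypotheses of Proposition \ref{finite}.
\end{example}

\end{document}
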